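\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,fullpage,amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\SM}{\mathcal{SM}}
\newcommand{\sm}{\leq_{\mathbf{sm}}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\eps}{\varepsilon}

\title{A short construction of the comonotone flow on the real line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
B\'erard and Fr\'enais proved that a stochastically monotone Feller semigroup on $\R$ has a consistent extension by order-preserving Feller semigroups on the spaces $\R^n$, which is maximal for the super-modular order. We give a short proof. The mass that the extension assigns to an orthant is an infimum over all subdivisions of the time interval, and its properties follow from two elementary inequalities. The construction needs no continuity in space or time, so it applies to every stochastically monotone Markov semigroup. The Feller property, when it holds, passes to the extension.
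\end{abstract}

\maketitle

\section{Introduction}

Place $n$ particles on the real line, each of which is to move according to a given Markov semigroup $(P_t)_{t\geq0}$. One would like to couple their motions so that:
\begin{itemize}
\item[(a)] no particle overtakes another;
\item[(b)] the joint motion is Markov, and is Feller if $(P_t)$ is;
\item[(c)] the law of the motion of any subfamily is unaffected by the presence of the other particles.
\end{itemize}
B\'erard and Fr\'enais \cite{BF} showed that this can be done for every stochastically monotone Feller semigroup. They characterized their coupling, the \emph{comonotone flow}, by a maximality property. We prove both results by a shorter argument, which also covers semigroups that are not Feller. Sections \ref{ss:semigroups} to \ref{ss:orders} fix the terminology, which is that of \cite{BF}. The results are stated in Section \ref{ss:statement} and compared with earlier work in Section \ref{ss:discussion}.

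\subsection{Markov and Feller semigroups}\label{ss:semigroups}

A Markov kernel $K$ on $\R^n$ acts on bounded Borel functions by $Kf(\x)=\int f(\y)\,K(\x,d\y)$. This action is positive and contracts the supremum norm $\|\cdot\|$. A \emph{Markov semigroup} is a family $(K_t)_{t\geq0}$ of Markov kernels with $K_0(\x,\cdot)=\delta_\x$ and $K_{s+t}=K_sK_t$. It is \emph{Feller} if, for each $f$ in the space $\CC_0(\R^n)$ of continuous functions vanishing at infinity,
\[
K_tf\in\CC_0(\R^n)\ \text{ for all } t\geq0,\qquad\text{and}\qquad \lim_{t\downarrow0}\|K_tf-f\|=0.
\]

\subsection{Consistent families}

For each $n\geq1$, let $K^{(n)}$ be a Markov kernel on $\R^n$. These kernels are \emph{consistent} if every map $\pi(\x)=(x_{i_1},\dots,x_{i_k})$ from $\R^n$ to $\R^k$, repeated indices being allowed, sends the measure $K^{(n)}(\x,\cdot)$ to $K^{(k)}(\pi(\x),\cdot)$. A \emph{consistent extension} of $(P_t)$ is a sequence of Markov semigroups $(P^{(n)}_t)_{t\geq0}$, $n\geq1$, which are consistent at each time $t$ and satisfy $P_t^{(1)}=P_t$.

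\subsection{Stochastic orders}\label{ss:orders}

The semigroup $(P_t)$ is \emph{stochastically monotone} if $P_tf$ is non-decreasing whenever $f$ is bounded and non-decreasing. A kernel $K$ on $\R^n$ is \emph{order-preserving} if each $K(\x,\cdot)$ is carried by the closed set
\[
\R^n_\x=\{\y\in\R^n:\ y_i\leq y_j\text{ whenever }x_i\leq x_j\}.
\]
Let $\SM_b(\R^n)$ be the set of bounded Borel functions that are \emph{super-modular}, meaning that $f(\x)+f(\y)\leq f(\x\wedge\y)+f(\x\vee\y)$, with minimum and maximum taken coordinatewise. For probability measures on $\R^n$, we write $\mu\sm\nu$ if $\int f\,d\mu\leq\int f\,d\nu$ for all $f\in\SM_b(\R^n)$.

\subsection{Statement of the main results}\label{ss:statement}

Throughout, $(P_t)_{t\geq0}$ is a stochastically monotone Markov semigroup on $\R$.

\begin{theorem}\label{th:extension}
The semigroup $(P_t)$ has a consistent extension by order-preserving Markov semigroups $(P_t^{(n)})_{t\geq0}$, $n\geq1$, given by formula \eqref{e:formula} below. If $(P_t)$ is Feller, then so is every $(P_t^{(n)})$.
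\end{theorem}

Let $\mathfrak M_n$ be the set of Markov semigroups $(M_t)$ on $\R^n$, Feller or not, such that $M_t(\x,\cdot)$ has marginals $P_t(x_1,\cdot),\dots,P_t(x_n,\cdot)$ for all $t$ and $\x$.

\begin{theorem}\label{th:max}
For all $(M_t)\in\mathfrak M_n$, $t\geq0$ and $\x\in\R^n$, one has $M_t(\x,\cdot)\sm P_t^{(n)}(\x,\cdot)$. The semigroup $(P_t^{(n)})$ is the only element of $\mathfrak M_n$ with this property.
\end{theorem}

\subsection{Discussion}\label{ss:discussion}

For Feller semigroups, these are Theorems 1 and 2 of \cite{BF}; see also Remark \ref{r:same}. The proof given there iterates the quantile coupling along dyadic grids. It first extends $(P_t)$ to a Feller semigroup on $[-\infty,+\infty]$. Equicontinuity in a Wasserstein distance, the Arzel\`a--Ascoli theorem and a diagonal extraction then give limit kernels at dyadic times. A second limit, based on uniform continuity in time, reaches the remaining times, and the semigroup law is proved after each of the two limits.

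We keep the iterated quantile couplings, but use \emph{all} subdivisions of $[0,t]$ and evaluate the kernels on \emph{orthants}. The mass of an orthant decreases when a point is added to the subdivision, because the probability of an intersection of events is at most that of each event. The limit therefore exists at every real time. The semigroup law comes from putting subdivisions end to end. The compactification, the Wasserstein estimates, the extraction and the extension from dyadic times all disappear, and the Feller hypothesis is used only to check the Feller conclusion. Beyond basic measure theory and weak convergence on $\R^n$, the proof of Theorem \ref{th:extension} quotes only the Stone--Weierstrass theorem.

Several of the ideas have earlier sources. In the remark closing \cite[Section 4]{BF}, B\'erard and Fr\'enais observe that their dyadic approximations decrease for $\sm$. They suggest, without carrying it out, that monotonicity might give another route to parts of their existence theorem. Our Proposition \ref{p:main}(ii) is a version for indicator functions of their equicontinuity estimate \cite[Section 3.2]{BF}, and the induction in our proof of Theorem \ref{th:max} is theirs. Boubel and Juillet \cite{BJ} used order arguments and products of quantile couplings over finite sets of times, also without regularity assumptions, to build a single Markov process with prescribed marginals. Monotone limits over subdivisions are familiar from Nisio's nonlinear semigroups \cite{Ni,NR}. Taking inverse images of half-lines under monotone maps is the pathwise form of Siegmund duality, for which see Clifford and Sudbury \cite{CS}.

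\subsection{Organization of the paper}

Section \ref{s:orthants} records a few facts about orthants. Theorem \ref{th:extension} is proved in Section \ref{s:extension} and Theorem \ref{th:max} in Section \ref{s:max}. As in \cite{BF}, the second theorem uses two classical properties of super-modular functions. For completeness, Appendix \ref{s:appendix} proves them.

\section{Orthant-related results}\label{s:orthants}

A \emph{ray} is a set of the form $\emptyset$, $(-\infty,a)$, $(-\infty,a]$ or $\R$. Any two rays are nested, and the inverse image of a ray under a non-decreasing map is a ray. By stochastic monotonicity, $x\mapsto P_t(x,I)$ is non-increasing for each ray $I$.

An \emph{orthant} is a product $A=I_1\times\dots\times I_n$ of rays. Orthants form a $\pi$-system that generates the Borel sets, so they determine probability measures. Since an interval is a difference of two rays, the indicator of a product of intervals is a linear combination of indicators of orthants.

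\begin{lemma}\label{l:compact}
Let $\Pi$ be the set of probability measures on $\R^n$ with given marginals $\nu_1,\dots,\nu_n$. For the weak topology, $\Pi$ is compact, and $\mu\mapsto\mu(A)$ is continuous on $\Pi$ for every orthant $A$.
\end{lemma}

\begin{proof}
The set $\Pi$ is closed and tight, hence compact. For continuous $g_i:\R\to[0,1]$ and $\mu\in\Pi$,
\[
\Big|\mu(A)-\int\prod_i g_i(x_i)\,d\mu(\x)\Big|\leq\sum_i\int|\un_{I_i}-g_i|\,d\nu_i .
\]
The right side does not depend on $\mu$ and can be made arbitrarily small. So $\mu\mapsto\mu(A)$ is a uniform limit of continuous functions on $\Pi$.
\end{proof}

\section{Proof of Theorem \ref{th:extension}}\label{s:extension}

We first establish two inequalities for iterated quantile couplings. We then pass to the limit, and finally check the Feller property. The superscript $(n)$ is omitted from auxiliary kernels.

\subsection{Discrete-time flow}

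For $0<u<1$, let $q_t(x,u)\in\R$ be the $u$-quantile of $P_t(x,\cdot)$, characterized by
\[
q_t(x,u)\leq y\iff u\leq P_t(x,(-\infty,y]).
\]
This equivalence shows that $q_t$ is Borel and non-decreasing in each variable, and that $q_t(x,U)$ has law $P_t(x,\cdot)$ when $U$ is uniform on $(0,1)$.

Let $U_1,U_2,\dots$ be independent and uniform on $(0,1)$. To a subdivision $\tau=\{0=t_0<\dots<t_k=t\}$ of $[0,t]$, attach the random non-decreasing map
\[
F_\tau=q_{t_k-t_{k-1}}(\cdot,U_k)\circ\dots\circ q_{t_1-t_0}(\cdot,U_1),
\]
which is the identity if $t=0$. Let $Q_\tau(\x,\cdot)$ be the law of $(F_\tau(x_1),\dots,F_\tau(x_n))$, and write $Q_t$ for $Q_{\{0,t\}}$. Because one non-decreasing map moves all the coordinates, the kernels $Q_\tau$ are order-preserving, and consistent as $n$ varies. By the semigroup law of $(P_t)$, the marginals of $Q_\tau(\x,\cdot)$ are the measures $P_t(x_i,\cdot)$. Finally, if $\sigma$ is a subdivision of $[0,s]$, independence gives
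\begin{equation}\label{e:concat}
Q_\sigma Q_\tau=Q_{\sigma\cup(s+\tau)}.
\end{equation}

\begin{proposition}\label{p:main}
Let $A=I_1\times\dots\times I_n$ be an orthant and let $\tau\subset\tau'$ be subdivisions of $[0,t]$. For all $\x,\y\in\R^n$,
\begin{itemize}
\item[(i)] $Q_{\tau'}(\x,A)\leq Q_\tau(\x,A)$;
\item[(ii)] $|Q_\tau(\x,A)-Q_\tau(\y,A)|\leq\sum_i|P_t(x_i,I_i)-P_t(y_i,I_i)|$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) For $a,b>0$, we have
\begin{equation}\label{e:split}
Q_aQ_b(\x,A)\leq\min_iP_{a+b}(x_i,I_i)=Q_{a+b}(\x,A).
\end{equation}
The inequality holds because $Q_aQ_b(\x,\cdot)$ has marginals $P_{a+b}(x_i,\cdot)$. The equality holds because the sets $\{u:q_{a+b}(x_i,u)\in I_i\}$ are initial segments of $(0,1)$, so their intersection is the smallest of them.

We may assume that $\tau'$ has one more point than $\tau$. Then $Q_\tau=Q_\alpha Q_{a+b}Q_\beta$ and $Q_{\tau'}=Q_\alpha Q_aQ_bQ_\beta$ for some $a,b>0$ and some subdivisions $\alpha,\beta$, possibly reduced to $\{0\}$. Now $Q_\beta\un_A=\E\,\un_{A'}$, where $A'=\prod_iF_\beta^{-1}(I_i)$ is a random orthant. Applying \eqref{e:split} to $A'$ and taking expectations gives $Q_aQ_bQ_\beta\un_A\leq Q_{a+b}Q_\beta\un_A$. It remains to apply $Q_\alpha$ to both sides.

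(ii) Since $F_\tau$ is non-decreasing, one of the events $E_i=\{F_\tau(x_i)\in I_i\}$ and $E_i'=\{F_\tau(y_i)\in I_i\}$ contains the other. Hence
\[
\Big|\P\Big(\bigcap_iE_i\Big)-\P\Big(\bigcap_iE'_i\Big)\Big|\leq\sum_i\P(E_i\,\triangle\,E_i')=\sum_i|\P(E_i)-\P(E_i')|.\qedhere
\]
\end{proof}

\subsection{Construction of the limit}

The subdivisions of $[0,t]$ are directed by inclusion, and limits in $\tau$ are taken along this directed set. Fix $t$ and $\x$. The measures $Q_\tau(\x,\cdot)$ have the same marginals, so they lie in a compact set $\Pi$ as in Lemma \ref{l:compact}. By that lemma and Proposition \ref{p:main}(i), any cluster point gives each orthant $A$ the mass $\inf_\tau Q_\tau(\x,A)$. There is thus exactly one cluster point, and $Q_\tau(\x,\cdot)$ converges weakly to it. We call it $P_t^{(n)}(\x,\cdot)$, so that
\begin{equation}\label{e:formula}
P_t^{(n)}(\x,A)=\inf_\tau Q_\tau(\x,A)=\lim_\tau Q_\tau(\x,A)\qquad\text{for every orthant }A.
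\end{equation}
Clearly $P_t^{(1)}=P_t$ and $P_0^{(n)}(\x,\cdot)=\delta_\x$. Consistency and order preservation pass to the weak limit, because the maps $\pi$ are continuous and the sets $\R^n_\x$ are closed.

It remains to prove measurability in $\x$ and the semigroup law. Fix $t$, an orthant $A$, and $\eps>0$. Partition $\R$ into finitely many intervals, some possibly reduced to a point, on each of which the $n$ bounded monotone functions $P_t(\cdot,I_i)$ vary by at most $\eps$. The products of these intervals partition $\R^n$ into finitely many boxes $B$. Choose a point $\x_B$ in each box, and set
\[
h=\sum_BP^{(n)}_t(\x_B,A)\,\un_B .
\]
For all sufficiently fine $\tau$, we have $|Q_\tau\un_A-h|\leq\eps$ at the finitely many points $\x_B$. By Proposition \ref{p:main}(ii), $Q_\tau\un_A$ varies by at most $n\eps$ on each box. Therefore
\begin{equation}\label{e:step}
\|Q_\tau\un_A-h\|\leq(n+1)\eps,\qquad\text{and in the limit}\qquad\|P_t^{(n)}(\cdot,A)-h\|\leq(n+1)\eps .
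\end{equation}
In particular $P_t^{(n)}(\cdot,A)$ is Borel, as a uniform limit of step functions. By the $\pi$--$\lambda$ theorem, $P_t^{(n)}$ is a Markov kernel.

Now let $\sigma$ be a subdivision of $[0,s]$. Apply $Q_\sigma$ in the first bound of \eqref{e:step}, using \eqref{e:concat}, and apply $P_s^{(n)}$ in the second:
\[
\|Q_{\sigma\cup(s+\tau)}\un_A-Q_\sigma h\|\leq(n+1)\eps,\qquad\|P_s^{(n)}P_t^{(n)}\un_A-P_s^{(n)}h\|\leq(n+1)\eps .
\]
As $\sigma$ and $\tau$ are refined, $\sigma\cup(s+\tau)$ eventually contains any given subdivision of $[0,s+t]$, so $Q_{\sigma\cup(s+\tau)}\un_A\to P^{(n)}_{s+t}\un_A$ pointwise. Also $Q_\sigma h\to P^{(n)}_sh$ pointwise, since $h$ is a linear combination of indicators of orthants. Hence
\[
\|P^{(n)}_{s+t}\un_A-P_s^{(n)}P_t^{(n)}\un_A\|\leq2(n+1)\eps .
\]
As $\eps$ and $A$ are arbitrary, $P^{(n)}_{s+t}=P_s^{(n)}P_t^{(n)}$. This proves the first assertion of Theorem \ref{th:extension}.

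\subsection{The Feller property}

Assume that $(P_t)$ is Feller. Then $y\mapsto P_t(y,\cdot)$ is weakly continuous, because functions in $\CC_0(\R)$ suffice to test weak convergence to a probability measure. By \eqref{e:formula}, the bound in Proposition \ref{p:main}(ii) also holds for $P^{(n)}_t$. Take $I_i=(-\infty,a_i]$, where $a_i$ is not an atom of $P_t(x_i,\cdot)$. The right side of the bound then tends to $0$ as $\y\to\x$. So the distribution function of $P_t^{(n)}(\y,\cdot)$ converges to that of $P_t^{(n)}(\x,\cdot)$ on a dense subset of $\R^n$, which implies weak convergence. Thus $P_t^{(n)}f$ is continuous for every $f\in\CC_0(\R^n)$.

The two remaining conditions depend only on the marginals. It suffices to check them for $f(\x)=\prod_ig_i(x_i)$ with $g_i\in\CC_0(\R)$ and $0\leq g_i\leq1$, since these functions span a dense subspace of $\CC_0(\R^n)$ by the Stone--Weierstrass theorem. For such an $f$,
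\[
0\leq P_t^{(n)}f(\x)\leq\min_iP_tg_i(x_i),
\]
so $P_t^{(n)}f$ vanishes at infinity. Moreover, by the Cauchy--Schwarz inequality,
\[
|P_t^{(n)}f(\x)-f(\x)|\leq\sum_i\int|g_i(y)-g_i(x_i)|\,P_t(x_i,dy)\leq\sum_i\big\|P_t(g_i^2)-2g_iP_tg_i+g_i^2\big\|^{1/2}.
\]
The last expression does not depend on $\x$ and tends to $0$ as $t\downarrow0$. This completes the proof of Theorem \ref{th:extension}.\qed

\section{Proof of Theorem \ref{th:max}}\label{s:max}

Non-decreasing maps of $\R$ commute with $\wedge$ and $\vee$. So super-modularity is preserved when a non-decreasing map is applied to each variable. It is also preserved by averaging, and consequently each $Q_\tau$ maps $\SM_b(\R^n)$ into itself.

We also use the following lemma, proved in Appendix \ref{s:appendix}. Part (i) is a variant of the theorem of M\"uller and Scarsini \cite{MS} that $\sm$ is closed under weak convergence. Part (ii) is the rearrangement inequality of Lorentz and Tchen \cite{Lo,Tc}.

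\begin{lemma}\label{l:sm}
Let $\Pi$ be as in Lemma \ref{l:compact} and let $f\in\SM_b(\R^n)$. The map $\mu\mapsto\int f\,d\mu$
\begin{itemize}
\item[(i)] is continuous on $\Pi$;
\item[(ii)] attains its maximum on $\Pi$ at the quantile coupling, that is, at the joint law of the quantile functions of $\nu_1,\dots,\nu_n$ evaluated at a single uniform variable.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{th:max}]
Let $(M_t)\in\mathfrak M_n$ and $f\in\SM_b(\R^n)$. We show that $M_tf\leq Q_\tau f$ for every $t$ and every subdivision $\tau$ of $[0,t]$, by induction on the number of points of $\tau$. The case $\tau=\{0\}$ is trivial. Otherwise $Q_\tau=Q_aQ_\beta$, where $\beta$ is a subdivision of $[0,t-a]$ with one point fewer, and
\[
M_tf=M_aM_{t-a}f\leq M_aQ_\beta f\leq Q_aQ_\beta f .
\]
The last step is Lemma \ref{l:sm}(ii) applied to $Q_\beta f$. Taking the limit in $\tau$ with Lemma \ref{l:sm}(i) gives $M_tf\leq P_t^{(n)}f$.

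By Theorem \ref{th:extension}, $(P_t^{(n)})$ belongs to $\mathfrak M_n$. Indicators of orthants are super-modular, so $\sm$ is antisymmetric, and uniqueness follows.
\end{proof}

\begin{remark}\label{r:same}
When $(P_t)$ is Feller, $(P_t^{(n)})$ equals the semigroup $(\breve P_t^{(n)})$ of \cite{BF}. Indeed, the latter is a Feller element of $\mathfrak M_n$, and for dyadic $t$ the measure $\breve P_t^{(n)}(\x,\cdot)$ is by definition a weak limit of measures $Q_\tau(\x,\cdot)$. Lemma \ref{l:compact} and \eqref{e:formula} give $\breve P_t^{(n)}(\x,A)\geq P_t^{(n)}(\x,A)$ for every orthant $A$, and Theorem \ref{th:max} gives the reverse inequality. Two Feller semigroups that agree at dyadic times coincide.
\end{remark}

\begin{thebibliography}{9}

\bibitem{BF} J. B\'erard and B. Fr\'enais, \emph{The comonotone flow of a stochastically monotone Feller process on the real line}, arXiv:2311.18391.

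\bibitem{BJ} C. Boubel and N. Juillet, \emph{The Markov-quantile process attached to a family of marginals}, J. \'Ec. polytech. Math. \textbf{9} (2022), 1--62.

\bibitem{CS} P. Clifford and A. Sudbury, \emph{A sample path proof of the duality for stochastically monotone Markov processes}, Ann. Probab. \textbf{13} (1985), 558--565.

\bibitem{Lo} G. G. Lorentz, \emph{An inequality for rearrangements}, Amer. Math. Monthly \textbf{60} (1953), 176--179.

\bibitem{MS} A. M\"uller and M. Scarsini, \emph{Some remarks on the supermodular order}, J. Multivariate Anal. \textbf{73} (2000), 107--119.

\bibitem{NR} M. Nendel and M. R\"ockner, \emph{Upper envelopes of families of Feller semigroups and viscosity solutions to a class of nonlinear Cauchy problems}, arXiv:1906.04430.

\bibitem{Ni} M. Nisio, \emph{On a non-linear semi-group attached to stochastic optimal control}, Publ. Res. Inst. Math. Sci. \textbf{12} (1976), 513--537.

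\bibitem{Tc} A. H. Tchen, \emph{Inequalities for distributions with given marginals}, Ann. Probab. \textbf{8} (1980), 814--827.

\end{thebibliography}

\appendix

\section{Proof of Lemma \ref{l:sm}}\label{s:appendix}

Nothing in this appendix is needed for Theorem \ref{th:extension}.

\begin{proof}[Proof of (i)]
Fix $\eps\in(0,1)$. We construct a continuous $\tilde f\in\SM_b(\R^n)$ such that
\begin{equation}\label{e:approx}
\int|f-\tilde f|\,d\mu\leq2n\eps\|f\|\qquad\text{for all }\mu\in\Pi,
\end{equation}
which proves (i). Choose $c$ such that $\nu_i([-c,c])>1-\eps$ for all $i$. Let $f_i^\pm(x)$ be the value of $f$ at the point whose $i$th coordinate is $x$ and whose other coordinates all equal $\pm c$. If $\x,\y\in[-c,c]^n$ differ only in coordinate $i$, super-modularity places $f(\y)-f(\x)$ between the two numbers $f_i^\pm(y_i)-f_i^\pm(x_i)$. Changing one coordinate at a time, we get
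\[
|f(\y)-f(\x)|\leq\sum_i\max_\pm|f_i^\pm(y_i)-f_i^\pm(x_i)|\qquad\text{for all }\x,\y\in[-c,c]^n .
\]
Lusin's theorem gives compact sets $C_i\subset[-c,c]$ with $\nu_i(C_i)>1-\eps$, such that the restrictions of $f_i^+$ and $f_i^-$ to $C_i$ are continuous. The restriction of $f$ to $C=\prod_iC_i$ is then continuous.

For $0<v<1$, define a non-decreasing map $r_i(\cdot,v):\R\to C_i$ as follows. It fixes the points of $C_i$ and sends each unbounded component of $\R\setminus C_i$ to its finite endpoint. On a bounded component $(a,b)$, it equals $a$ to the left of $a+v(b-a)$, and $b$ from that point on. For a given $x$, this map is continuous at $x$ for all but at most one value of $v$. By dominated convergence,
\[
\tilde f(\x)=\int_0^1f\big(r_1(x_1,v),\dots,r_n(x_n,v)\big)\,dv
\]
is continuous. It is also super-modular, bounded by $\|f\|$, and equal to $f$ on $C$. Since $\mu(C)\geq1-n\eps$ for all $\mu\in\Pi$, this gives \eqref{e:approx}.
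\end{proof}

\begin{proof}[Proof of (ii)]
By \eqref{e:approx}, we may assume that $f$ is continuous. For any probability measure $\mu$ on $\R^n$, let $\mu^*$ be the quantile coupling of its marginals. We show that $\int f\,d\mu\leq\int f\,d\mu^*$. Weak convergence on $\R$ implies almost everywhere convergence of quantile functions, so $\mu\mapsto\mu^*$ is weakly continuous. By density, it suffices to treat $\mu=\frac1N\sum_{j=1}^N\delta_{\z_j}$.

Replacing the pair $(\z_j,\z_{j+1})$ by $(\z_j\wedge\z_{j+1},\z_j\vee\z_{j+1})$ preserves the marginals and does not decrease $\sum_jf(\z_j)$. Do this for $j=1,\dots,N-1$ in turn, and repeat the whole pass $N$ times. This runs the bubble sort algorithm in all coordinates at once. At the end $\z_1\leq\dots\leq\z_N$ coordinatewise, so the resulting measure is $\mu^*$.
\end{proof}

\end{document}
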